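\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=33mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Kb}{\operatorname{K^b}}
\newcommand{\silt}{\operatorname{\mathsf{silt}}}

\begin{document}

\title[Silting over Weakly Symmetric Algebras]{Silting over Weakly Symmetric Algebras:\\ a Short Proof and a Three-Term Example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
August--Dugas and Adachi--Kase proved that a tilting-discrete weakly symmetric algebra is silting-discrete, and that all of its silting complexes are tilting. We deduce this by a single induction from an elementary lemma on the end terms of minimal complexes. August--Dugas also used spherical twists to show that tilting-discreteness cannot be dropped. We reprove this with a three-term complex that can be checked by multiplying paths.
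\end{abstract}

\maketitle

\section{Introduction}

Over a finite-dimensional algebra, a mutation of a tilting complex is always silting, but it need not be tilting. For symmetric algebras, Serre duality removes the distinction. For weakly symmetric algebras, the Nakayama functor still fixes each indecomposable projective module, but it may move the maps between them. August--Dugas \cite{AD} proved that if such an algebra is \emph{tilting-discrete}, then it is silting-discrete and all of its silting complexes are tilting. The same theorem was found independently by Adachi--Kase \cite{AK}; see \cite[Appendix B]{AH} for related results.

The proof in \cite{AD} treats two-term complexes using the fact that their $g$-vectors determine them \cite{DIJ}, and transports the result along derived equivalences. To reach longer complexes, it relies on the silting-discreteness criterion of Aihara--Mizuno \cite[2.4]{AM} and on Aihara's connectedness theorem \cite[3.9]{Ai}. Adachi--Kase, who work in a more general setting, first extend the criterion to silting objects stable under an autoequivalence, and then run a second descent by mutation. Both routes rest on the resolutions by iterated minimal approximations developed by Aihara--Iyama \cite{AI}.

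The proof below needs neither $g$-vectors nor these resolutions, and it assumes neither the criterion nor the connectedness theorem. Its inputs are Serre duality, Rickard's Morita theorem, and the basic properties of the silting order and of mutation. The idea of shortening a complex by passing to a minimal element of a finite interval is due to Aihara--Mizuno, with a precursor in \cite[\S 5]{Ai}. We simplify it in two ways. First, the descent lemma of \cite[2.25, 2.36]{AI} and \cite[2.12]{Ai} has a version for two \emph{arbitrary} complexes, which follows at once from looking at their end terms (Lemma~\ref{descent}). Applying it to one direct sum replaces the comparison of two resolutions in \cite{AM,AK}. Second, we minimise only among complexes already reached by mutation. Reachability and finiteness then come out of the same induction.

August--Dugas also found a weakly symmetric algebra with a non-tilting silting complex for each even number $n\geq4$ of simple modules. Their argument takes the pair of orthogonal spherical objects from \cite{Du}, applies a spherical twist, and induces the result to a twisted trivial extension. In Section~\ref{examples} we keep their algebras but use a different, smaller complex, for which none of these tools is needed. It works for odd $n\geq5$ as well. It has three terms, which is the least possible number by \cite[3.6]{AD}.

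\section{Preliminaries}

Throughout, $k$ is any field, $D=\Hom_k(-,k)$, and $A$ is a basic finite-dimensional $k$-algebra. Modules are finitely generated right modules. Complexes are objects of the bounded homotopy category $\Kb(\proj A)$, and $\Hom$ is taken there.

\subsection{Minimal Complexes}
Every complex is isomorphic to a \emph{minimal} one, meaning that each differential has image in the radical of its target. By Nakayama's lemma, a nonzero minimal complex has nonzero cohomology at its rightmost nonzero term.

\subsection{The Nakayama Functor}
Put $\nu=D\Hom_A(-,A)$. The algebra $A$ is \emph{weakly symmetric} if $\nu X\cong X$ for each indecomposable projective module $X$. In that case $\nu$ is a triangle autoequivalence of $\Kb(\proj A)$, and Serre duality \cite[I.4.6]{Ha} gives
\begin{equation}\label{serre}
\Hom(X,Y)\cong D\Hom(Y,\nu X)
\end{equation}
for all complexes $X$ and $Y$.

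\subsection{Silting and Mutation}
For arbitrary complexes $X$ and $Y$, write $X\geq Y$ when $\Hom(X,Y[i])=0$ for all $i>0$. A complex $T$ is \emph{silting} if $T\geq T$ and $T$ generates $\Kb(\proj A)$ as a thick subcategory. It is \emph{tilting} if moreover $\Hom(T,T[i])=0$ for all $i<0$. Both properties depend only on $\add T$. We denote by $\silt A$ the set of basic silting complexes up to isomorphism.

\begin{thm}[{\cite[6.4]{Ri}}]\label{rickard}
If $P$ is a tilting complex and $B=\End(P)$, then there is a triangle equivalence $\Kb(\proj A)\to\Kb(\proj B)$ sending $P$ to $B$.
\end{thm}

\begin{dfn}\label{mutation}
Let $P=X\oplus Y\in\silt A$ with $X$ indecomposable, and let $X'$ be the cone of a minimal left $\add Y$-approximation $f\colon X\to Y'$. The complex $\mu_X(P)=X'\oplus Y$ is an \emph{irreducible left mutation} of $P$.
\end{dfn}

\begin{thm}[{\cite[2.11, 2.28, 2.31, 2.33]{AI}}]\label{order}
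The relation $\geq$ is a partial order on $\silt A$. In Definition~\ref{mutation}, the complex $X'$ is indecomposable, $\mu_X(P)$ lies in $\silt A$, and $P>\mu_X(P)$.
\end{thm}

We call a complex \emph{reachable} if a finite, possibly empty, sequence of irreducible left mutations leads to it from $A$.

\section{Silting Theory for Weakly Symmetric Algebras}

\subsection{Two Observations}
The first observation is due to Dugas \cite[2.1]{Du}; see also \cite[3.2]{AD}. We include the argument.

\begin{lem}\label{reachable}
If $A$ is weakly symmetric, then every reachable complex is tilting.
\end{lem}

\begin{proof}
We claim that $\nu$ fixes each indecomposable summand of a reachable complex, up to isomorphism. This holds for $A$. If it holds for $P=X\oplus Y$ as in Definition~\ref{mutation}, then $\nu f$ is a minimal left $\add Y$-approximation of $\nu X\cong X$. Such approximations are unique up to isomorphism, so $\nu X'\cong X'$, and the claim holds for $\mu_X(P)$.

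Thus $\nu P\cong P$ for every reachable $P$. For $i>0$, the duality \eqref{serre} now gives $\Hom(P,P[-i])\cong D\Hom(P,P[i])=0$.
\end{proof}

The second observation holds over any algebra $A$.

\begin{lem}\label{descent}
Let $P$ be a basic tilting complex, and let $U$ and $W$ be any complexes with $P\geq U$ and $W\geq U$. Then either $W\geq P$, or some irreducible left mutation of $P$ satisfies $\mu_X(P)\geq U$.
\end{lem}

\begin{proof}
By Theorem~\ref{rickard}, we may change the algebra and assume that $P=A$. Take $U$ and $W$ minimal. Since $A\geq U$, the complex $U$ has no cohomology, and hence no nonzero terms, in positive degrees. Suppose that $W\not\geq A$. Then the leftmost nonzero term of $W$ is $W^{-m}$ for some $m>0$. Choose an indecomposable summand $X$ of $W^{-m}$, and write $A\cong X\oplus Y$.

If $X$ were also a summand of $U^0$, then $W^{-m}\twoheadrightarrow X\hookrightarrow U^0$ would define a chain map $W\to U[m]$. Its image is not contained in $\rad U^0$, so by minimality it would not be null-homotopic. This contradicts $W\geq U$. Therefore $U^0\in\add Y$.

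Now $\mu_X(A)=X'\oplus Y$, where $X'=(X\xrightarrow{f}Y')$ lies in degrees $-1$ and $0$. For degree reasons, we only have to check that $\Hom(X',U[1])=0$. A chain map $X'\to U[1]$ is a map $X\to U^0$. Since $U^0\in\add Y$, it factors through the approximation $f$, and so is null-homotopic.
\end{proof}

\subsection{The Tilting-discrete Case}
For $P\in\silt A$ and $\ell\geq0$, put
\[
I(P,\ell)=\{T\in\silt A\mid P\geq T\geq P[\ell]\}.
\]

\begin{dfn}[{\cite[3.7]{AD}}]
A self-injective algebra $A$ is \emph{tilting-discrete} if $I(P,1)$ contains only finitely many tilting complexes whenever $P$ is reachable and tilting. It is \emph{silting-discrete} if $I(P,1)$ is finite whenever $P$ is reachable.
\end{dfn}

The original definitions \cite{Ai,AM} ask for finiteness for all $\ell$, which is formally stronger. We assume the weaker form and prove the stronger one, so the theorem holds with either convention.

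\begin{thm}[{Cf.\ \cite[3.8]{AD}, \cite[1.2]{AK}}]\label{main}
Let $A$ be weakly symmetric and tilting-discrete. Then every silting complex is tilting, and $I(P,\ell)$ is finite for all $P\in\silt A$ and $\ell\geq0$. In particular, $A$ is silting-discrete.
\end{thm}

\begin{proof}
We show by induction on $\ell$ that, for every reachable $P$, \emph{the set $I(P,\ell)$ is finite and consists of reachable complexes}. Since $I(P,0)=\{P\}$, we may assume $\ell\geq1$.

Let $R$ be the set of reachable complexes in $I(P,1)$. It contains $P$, and it is finite by Lemma~\ref{reachable} and tilting-discreteness. Given $T\in I(P,\ell)$, choose $Q$ minimal among the elements of $R$ with $Q\geq T$, and set
\[
U=T\oplus P[1],\qquad W=T[1-\ell].
\]
Then $Q\geq U$ by construction. Also $W\geq T$ because $T$ is silting and $\ell\geq1$, and $W\geq P[1]$ because $T\geq P[\ell]$. So $W\geq U$.

An irreducible left mutation $Q'$ of $Q$ with $Q'\geq U$ would be reachable and satisfy $P\geq Q>Q'\geq P[1]$ and $Q'\geq T$, contrary to the choice of $Q$. As $Q$ is tilting, Lemma~\ref{descent} therefore gives $W\geq Q$, that is, $T\geq Q[\ell-1]$. Hence
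\[
I(P,\ell)\subseteq\bigcup_{Q\in R}I(Q,\ell-1),
\]
which completes the induction.

Any basic silting complex has a shift concentrated in degrees $-\ell,\dots,0$ for some $\ell$. This shift lies in $I(A,\ell)$, so it is reachable. Both assertions of the theorem are invariant under shifts, so they follow from Lemma~\ref{reachable} and the statement just proved.
\end{proof}

\section{Examples}\label{examples}

Fix $n\geq4$ and consider the quiver
\[
\xymatrix@C=3pc{
1 \ar@<0.5ex>[r]^{x} \ar@<-0.5ex>[r]_{y} &
2 \ar@<0.5ex>[r]^{x} \ar@<-0.5ex>[r]_{y} &
\cdots \ar@<0.5ex>[r]^{x} \ar@<-0.5ex>[r]_{y} &
n \ar@<0.5ex>[r]^{u} \ar@<-0.5ex>[r]_{v} & 1}
\]
in which the two copies of vertex $1$ are identified. Paths are composed from left to right. The cycle
\[
C=x^{n-1}\,u\,y^{n-1}\,v
\]
uses each arrow once. Let $\Lambda$ be the quotient of the path algebra in which every path that does not run along $C$, read cyclically, is zero, and the two paths of length $n$ along $C$ starting at each vertex $i$ are equal. Write $z_i$ for their common value. In particular, $xy=yx=ux=0$. For even $n$ this is the algebra of \cite[\S4]{AD}: to recover the presentation given there, exchange the names of the two arrows $i\to i+1$ for each even $i<n$.

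The two paths representing $z_i$ have no arrow in common, so all longer paths vanish. Thus $\Lambda$ has a basis consisting of the idempotents $e_i$, the paths along $C$ of lengths $1,\dots,n-1$, and the $z_i$. Pair $p\in e_i\Lambda$ with $q\in\Lambda e_i$ by taking the coefficient of $z_i$ in $pq$. Each basis path on either side has exactly one complementary path, so this pairing is perfect. Hence $e_i\Lambda\cong D(\Lambda e_i)$, and $\Lambda$ is weakly symmetric.

Put $P_i=e_i\Lambda$, and identify maps $P_j\to P_i$ with left multiplication by elements of $e_i\Lambda e_j$. This space has basis $x^{j-i},y^{j-i}$ if $i<j$, and basis $e_i,z_i$ if $i=j$. For $1\leq a<b<c\leq n$, define a complex in degrees $-2,-1,0$ by
\[
T_{abc}=\bigl(P_c\xrightarrow{\ y^{c-b}\ }P_b\xrightarrow{\ x^{b-a}\ }P_a\bigr).
\]

\begin{prop}\label{example}
Over the weakly symmetric algebra $\Lambda$, the complex
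\[
T=T_{234}\oplus T_{134}\oplus\bigoplus_{c=3}^{n}T_{12c}
\]
is silting but not tilting.
\end{prop}

For $n=4$, this is the sum of all four complexes $T_{abc}$.

\begin{proof}
The path $p=x^{n-3}u$ is a nonzero map $P_1\to P_3$ with $yp=0=px$. It defines a chain map $T_{123}\to T_{123}[-2]$, and for degree reasons all homotopies between these complexes are zero. So $T$ is not tilting.

Next we check generation. The chain map $(1,1,x)\colon T_{234}\to T_{134}$ has cone isomorphic to $(P_2\xrightarrow{x}P_1)$. This is a subcomplex of $T_{12c}$ with quotient $P_c[2]$. The thick subcategory generated by $T$ therefore contains $P_3,\dots,P_n$. Since it contains $T_{234}$ and $T_{134}$, it also contains $P_2$ and $P_1$.

It remains to show that $\Hom(S,S'[i])=0$ for $i=1,2$, where $S=T_{abc}$ and $S'=T_{a'b'c'}$ are any two of the listed summands. We ignore the signs introduced by shifting, as they do not affect the isomorphism class of a complex. Note that
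\[
a,a'\ \leq\ 2\ \leq\ b,b'\ \leq\ 3\ \leq\ c,c'.
\]

A chain map $S\to S'[2]$ is a map $P_c\to P_{a'}$, so it is a linear combination of $x^{b'-a'}x^{c-b'}$ and $y^{b-a'}y^{c-b}$. The first factors through the differential of $S'$, and the second through that of $S$. Hence the map is null-homotopic.

A chain map $S\to S'[1]$ is a pair $f\colon P_c\to P_{b'}$, $g\colon P_b\to P_{a'}$ with $x^{b'-a'}f=gy^{c-b}$. The left side is a scalar multiple of $x^{c-a'}$ and the right side of $y^{c-a'}$, so both vanish. Thus, for some $\alpha,\beta\in k$,
\[
f=\begin{cases}\alpha y^{c-b'}&\text{if }b'<c,\\ \alpha z_3&\text{if }b'=c,\end{cases}
\qquad
g=\begin{cases}\beta x^{b-a'}&\text{if }a'<b,\\ \beta z_2&\text{if }a'=b.\end{cases}
\]
A null-homotopy consists of maps $h_2\colon P_c\to P_{c'}$, $h_1\colon P_b\to P_{b'}$ and $h_0\colon P_a\to P_{a'}$ with
\[
f=y^{c'-b'}h_2+h_1y^{c-b},\qquad g=x^{b'-a'}h_1+h_0x^{b-a}.
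\]
Suppose that $(b,b')=(2,3)$, so that $a=1$ and $c'=4$. The element $z_3$ is represented by a path beginning with $y$, and $z_2$ by a path ending with $x$. We can therefore write $f=yh_2$ and $g=h_0x$, and take $h_1=0$. In the other three cases we have $b'<c$ and $a'<b$, and a null-homotopy is given by the following table.
\[
\begin{array}{c|c|c}
(b,b')&\text{other indices}&(h_2,h_1,h_0)\\ \hline
(2,2)&a=a'=1&(0,\ \alpha,\ \beta-\alpha)\\
(3,3)&c=c'=4&(\alpha-\beta,\ \beta,\ 0)\\
(3,2)&c=4,\ a'=1&(0,\ \alpha y+\beta x,\ 0)
\end{array}
\]
Hence $T$ is silting.
\end{proof}

\end{document}
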